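# A Cube-Root Law for Cloning Algorithms in Large Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloning algorithms are widely used to compute scaled cumulant generating functions of stochastic lattice systems. Their convergence in the population size $N$ is well understood for a fixed system. We determine what they compute when the number of sites $L$ grows and $\log N=o(L)$. For arbitrary local dynamics, the estimator is to leading order an average of the potential $V$ in an almost stationary state of the mutation dynamics. If the mutation dynamics mixes rapidly, we find the effect of selection exactly, over a wide range of $N$. Every clone behaves as if its jump rates were multiplied by $\exp(\theta_*\nabla V)$, where $\theta_*=(6\log N/\gamma)^{1/3}$ and $\gamma$ is the mean carré du champ of $V$. For reversible dynamics with invariant measure $\pi$ this holds uniformly in time, and the estimator equals $\pi(V)+(2+o(1))\theta_*\mathrm{Var}_\pi(V)$. Populations exponential in $L$ are therefore necessary, and for non-degenerate rates they are sufficient. Nothing is assumed about the spectrum of the tilted generator.

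## 1. Introduction

Cloning algorithms [10, 14] estimate the scaled cumulant generating function (SCGF) of an additive observable of a Markov process. They run $N$ copies of a process with generator $\mathcal L$, and duplicate or remove copies according to a potential $V$. The growth rate of the population approximates the principal eigenvalue $\Lambda$ of $\mathcal L+V$. The same scheme is known in quantum physics as diffusion Monte Carlo. Building on [9, 20], Angeli, Grosskinsky and Johansen [1] proved under a stability assumption that the random error is $O(N^{-1/2})$ and the bias is $O(N^{-1})$, uniformly in time.

These results concern a fixed system. For a lattice system with $L$ sites the potential is of order $L$, and the constants in such bounds grow at least exponentially. Simulations show that the $1/N$ law breaks down as $L$ increases [5, 11] and that the required population grows rapidly [4]. Nemec [17] argued on perturbative and numerical grounds that the cost is at least exponential in $\sqrt L$, and a heuristic explanation in terms of poor overlap is given in [18]. Obstructions have been established for one step of a high-dimensional particle filter [2] and for specially designed examples [13]. We know of no published theorem that says what the algorithm returns for an interacting lattice system when $N$ is not exponentially large.

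This paper gives such a theorem. Let $\mathcal L$ be local, rapidly mixing and reversible with respect to $\pi$, let $V$ be a sum of local terms of any strength, and put $b=\mathcal LV$. The long-time output of the algorithm is
$$
\pi(V)+(2+o(1))\,\mathrm{Var}_\pi(V)\left(\frac{6\log N}{\gamma}\right)^{1/3},\qquad \gamma=-2\pi(Vb).\tag{1.1}
$$
We prove this for $L^{4/7}\le\log N\ll L$ for the cloning algorithm and its mean field variants, and for $\log L\ll\log N\ll L$ for one standard mean field scheme. Selection thus contributes a term of order $L^{2/3}(\log N)^{1/3}$, whereas $\Lambda-\pi(V)$ is of order $L$. We also prove an upper bound for every $N$, a version for non-reversible dynamics on bounded time intervals, and a qualitative version that needs no mixing.

The constant in (1.1) is the one predicted by Tsimring, Levine and Kessler [22] for the speed $(24D^2\log N)^{1/3}$ of a population diffusing along a linear fitness gradient, with $2D=\gamma$; see also [6, 12, 16]. Rigorous work on related one-dimensional models includes [19, 21, 23]. Our path estimates follow the approach to branching populations in [3, 7]. The main difficulty in the present setting is that the fitness of a clone is not a Markov process. It depends on a configuration of diverging dimension, and selection could act on many hidden observables. We show that it acts along $V$ only, and that the population stays homogeneous in all other directions.

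Section 2 describes the lattice systems. Section 3 introduces the algorithms and states the main results, which are proved in Section 4. Section 5 applies them to the SCGF, and Section 6 discusses what remains open.

## 2. Mathematical Setting

### 2.1. Dynamics and Feynman–Kac models

Let $\mathbb T$ be a discrete torus of fixed dimension with $L$ sites, let $\mathcal S$ be a fixed finite set, and put $E=\mathcal S^{\mathbb T}$. All objects may depend on $L$. Constants $C,c>0$ do not, and may change from line to line. The mutation generator is
$$
\mathcal Lf(x)=\sum_aW_a(x)\nabla_af(x),\qquad\nabla_af(x)=f(x^a)-f(x),
$$
where the move $a$ overwrites the spins in a set $D_a$ with prescribed values. We assume throughout that the dynamics is local. That is, the sets $D_a$ have bounded diameter, each site lies in boundedly many of them, and $W_a$ is bounded and depends only on spins within bounded distance of $D_a$. We write $P_t=e^{t\mathcal L}$ for the semigroup, $\lambda=\sum_aW_a$ for the escape rate, and
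$$
\Gamma(f,g)=\sum_aW_a\,\nabla_af\,\nabla_ag
$$
for the carré du champ.

A function is *extensive* if $f=\sum_{z\in\mathbb T}f_z$, where the $f_z$ are uniformly bounded and depend only on spins within bounded distance of $z$. If $f$ and $g$ are extensive, so are $\mathcal Lf$ and $\Gamma(f,g)$. Let $[f]$ be the Lipschitz constant of $f$ for the Hamming distance. Then $|\mathcal Lf|\le CL[f]$ and $|\Gamma(f,g)|\le CL[f][g]$, and extensive functions have $[f]\le C$.

The potential $V$ is extensive, $b=\mathcal LV$, and $\Lambda$ is the principal eigenvalue of $\mathcal L+V$.

### 2.2. Rapid mixing

The sharp results use the following assumption. It concerns $\mathcal L$ alone, so $\mathcal L+V$ may be at a dynamical phase transition.

**Assumption 2.1 (Rapid mixing).** The generator $\mathcal L$ is irreducible, with invariant measure $\pi$. If two initial configurations differ only at $z$, their laws at time $t$ can be coupled so that, for every $z'$, they differ at $z'$ with probability at most $Ce^{-c(t+|z-z'|)}$.

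This holds for independent irreducible spins and for Glauber dynamics at high temperature. It also holds for irreducible attractive spin systems that are exponentially ergodic uniformly in $L$, by monotone coupling and finite speed of propagation (see [15]). We write
$$
\langle f,g\rangle=\pi(\Gamma(f,g)),\qquad\gamma=\langle V,V\rangle .
$$

**Lemma 2.2.** *Under Assumption 2.1, $[P_tf]\le Ce^{-ct}[f]$ for every $f$, and $[\Gamma(V,P_tf)]\le Ce^{-ct}$ for extensive $f$.*

*Proof.* The first bound follows by summing over $z'$. For the second, change the spin at $z$. This affects $W_a\nabla_aV$ for boundedly many $a$, which contributes at most $C[P_tf]$. It changes $\nabla_aP_tf_y$ by at most twice the smaller of the effects on $P_tf_y$ of the site $z$ and of the move $a$. This is at most $C\exp(-ct-c\max\{|z-y|,\mathrm{dist}(D_a,y)\})$, which is summable over $a$ and $y$. ∎

Applied to eigenfunctions, the first bound gives a spectral gap of at least $c$ in the reversible case.

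## 3. Interacting Particle Approximations

### 3.1. Mean field and cloning algorithms

Let $\xi_t=(\xi^1_t,\dots,\xi^N_t)\in E^N$, $N\ge3$, be the population, and let $\mu^N_t$ be its empirical distribution.

**Assumption 3.1.** From the state $(x_1,\dots,x_N)$ the population evolves by two kinds of events.

- At rate $W_a(x_i)$, particle $i$ is copied onto a uniformly chosen set of particles and then makes the move $a$. The size of this set is at most $C$. Its law depends only on $x_i$ and has mean $\bar n(x_i)$.
- At rate $U(x_j,x_i)/N$, particle $i$ is copied onto particle $j$. Here $0\le U\le CL$.

The total replacement rate $\widetilde W(x,y)=U(x,y)+\lambda(y)\bar n(y)$ satisfies
$$
\widetilde W(x,y)-\widetilde W(y,x)=V(y)-V(x).
$$

Taking $\bar n=0$ gives the mean field approximations of [1, Section 3.2]. We call the one with $U(x,y)=(V(y)-V(x))^+$ the *minimal scheme*. The cloning algorithm of [1, Section 3.3], with a level $|c_*|\le CL$, has $U(x,y)=(V(x)-c_*)^-$ and $\bar n=(V-c_*)^+/\lambda$. Its clone sizes can be taken bounded if $\lambda\ge cL$.

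Put $\bar V_t=\mu^N_t(V)$. The estimator of $\Lambda$ is
$$
\Lambda^{t,T,N}=\frac1{T-t}\int_t^T\bar V_s\,ds .
$$

The *lineage* of particle $i$ at time $t$ is the path $X^i=(X^i_s)_{s\le t}$ of the states of its ancestors. It jumps only by mutation. If each particle carries a number $F_i$ determined by its lineage, then copying changes $\sum_iF_i$ at the mean rate
$$
\frac1N\sum_{i,j}\widetilde W(x_j,x_i)(F_i-F_j)=\sum_iF_i\,\big(V(x_i)-\bar V_t\big).\tag{3.1}
$$
Each particle takes part in events at rate at most $CL$.

### 3.2. General results for large systems

Assumption 3.1 is in force from now on. Set
$$
K=\log N\ \text{ for the minimal scheme},\qquad K=\max\{\log N,L^{4/7}\}\ \text{ otherwise}.
$$
The first result needs no mixing.

**Theorem 3.2.** *For every initial population and every $T\ge1$ there is a probability measure $\nu$ on $E$ such that, for all $f$,*
$$
\big|\mathbb E\Lambda^{0,T,N}-\nu(V)\big|\le C\sqrt{KL},\qquad|\nu(\mathcal Lf)|\le C[f]\,L\Big((K/L)^{1/4}+\frac1T\Big).
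$$

In the next two theorems Assumption 2.1 holds, and the initial particles are independent with law $\pi$.

**Theorem 3.3.** *For all $N$, $L$ and $f$,*
$$
\sup_{t\ge0}\ \mathbb E\max_i|f(\xi^i_t)-\pi(f)|\le C[f]\,L^{2/3}K^{1/3}.
$$

**Theorem 3.4 (Cube-root law).** *Let $L\to\infty$ with $\gamma\ge cL$ and $\log N=o(L)$. Suppose that $\log N\ge L^{4/7}$, or that the scheme is minimal and $\log N/\log L\to\infty$. Put*
$$
\theta_*=\Big(\frac{6\log N}{\gamma}\Big)^{1/3}.
$$
*Then for every extensive $f$ and every fixed $T<\infty$,*
$$
\sup_{0\le t<T}\ \mathbb E\max_i\Big|f(\xi^i_t)-\pi(f)-\theta_*\int_0^t\langle V,P_sf\rangle\,ds\Big|=o(\theta_*L).
$$
*If $\mathcal L$ is reversible, this also holds with $T=\infty$.*

*Remark.* The integral is the linear response of the stationary process to multiplying each rate $W_a$ by $\exp(\theta_*\nabla_aV)$. In the reversible case it tends to $2\,\mathrm{Cov}_\pi(V,f)$, which is the response of $\pi$ to the weight $e^{2\theta_*V}$. The result holds for all clones simultaneously, and does not depend on $\widetilde W$ or on the clone size distribution.

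## 4. Proof of Theorems 3.2–3.4

Theorems 3.2 and 3.3 are trivial for $K>L$, so we assume $K\le L$. Write
$$
\|f\|_t=\max_i|f(\xi^i_t)|,\qquad\mathrm{osc}_tf=\max_{i,j}|f(\xi^i_t)-f(\xi^j_t)|,\qquad G_t=\max_iV(\xi^i_t)-\bar V_t .
$$
We call $G_t$ the *lead*. The argument has four parts.

- Lemma 4.1 bounds how far a lineage can deviate from the mutation dynamics in terms of the lead, and Lemma 4.2 bounds the lead. These give Theorems 3.2 and 3.3.
- Proposition 4.3(a) shows that, in a short time window, lineages gain no speed in directions orthogonal to $V$.
- Proposition 4.3(b) identifies their speed in the direction of $V$, provided all particles have nearly the same value of $b$.
- Lemma 4.8 deduces this homogeneity from part (a), and Theorem 3.4 follows.

### 4.1. Martingales along lineages

For a deterministic family of functions $(g_r)$, piecewise $C^1$ in $r$, and a lineage $X$, set
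$$
M^g_{s,t}=\sum_{s<r\le t}\big(g_r(X_r)-g_r(X_{r-})\big)-\int_s^t\mathcal Lg_r(X_r)\,dr .
$$
If $g$ is $C^1$ in $r$, then
$$
g_t(X_t)-g_s(X_s)=\int_s^t(\partial_r+\mathcal L)g_r(X_r)\,dr+M^g_{s,t}.\tag{4.1}
$$
Put $Q(g)=\sum_aW_a(e^{\nabla_ag}-1-\nabla_ag)$. The letter $\Xi$ denotes a nonnegative random variable with $\mathbb P(\Xi>u)\le Ce^{-u}$, which may change from line to line.

**Lemma 4.1.** *Fix $s$, and a set $\mathcal C$ of particles determined by the population at time $s$. Simultaneously for all $t\ge s$,*
$$
\sum_{i\text{ descending from }\mathcal C}\exp\Big(M^g_{s,t}-\int_s^t\big[Q(g_r)(X^i_r)+V(X^i_r)-\bar V_r\big]dr\Big)\le|\mathcal C|\,e^{\Xi}.\tag{4.2}
$$
*Consequently, if $[g_r]\le B$ for all $r$ and $0<q\le1$,*
$$
\max_i|M^g_{s,t}|\le CB\Big(qL(t-s)+\frac1q\Big(\int_s^tG_r\,dr+K+\Xi\Big)\Big),\tag{4.3}
$$
$$
\max_i\int_s^t|V(X^i_r)-\bar V_r|\,dr\le2\int_s^tG_r\,dr+K+\Xi.\tag{4.4}
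$$

*Proof.* This is the usual many-to-one argument. The factor $\exp(M^g-\int Q)$ has no drift under mutation, and by (3.1) the remaining factor cancels the drift from copying. So the sum is a nonnegative martingale, and Doob's inequality gives (4.2). For (4.3), apply (4.2) to $\pm qg/B$, for which $Q\le Cq^2L$. For (4.4), take $g=0$ and use $|V-\bar V|\le2G-(V-\bar V)$. ∎

### 4.2. The lead of the fittest particle

For $1\le n\le m$, define $F=F_{n,m}$ on $[0,\infty)$ by $F(0)=0$ and
$$
F'(Z)=\frac{n^2}{(n+Z)^2}+\frac m{(n+Z)(m+Z)}.
$$
This function is concave, $F'\le2$, and
$$
\sup F\le n+1+\log(m/n),\qquad ZF'(Z)\ge\tfrac14\quad\text{for }1\le Z\le m.\tag{4.5}
$$
Since $|F''|\le2F'/(n+Z)$, for bounded $k$ with $Z+k\ge0$ we also have
$$
F(Z+k)-F(Z)\ge F'(Z)\Big(k-\frac{Ck^2}{n+Z}\Big).\tag{4.6}
$$

**Lemma 4.2.** *For every constant $v_0$,*
$$
\bar G^2:=\sup_{t\ge0}\mathbb E\int_t^{t+1}G_s^2\,ds\le CK\sup_{t\ge0}\mathbb E\big(\|V-v_0\|_t+\|b\|_t\big)+\frac{CL^2}K .
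$$
*For the minimal scheme the last term can be omitted.*

*Proof.* Take $F=F_{K,\max(N,K)}$, so that $F(N)\le3K$, and let $\omega_j=F(j)-F(j-1)$. Order the values $V_i=V(\xi^i)$ as $V_{(1)}\ge\dots\ge V_{(N)}$ and put
$$
\Phi=\sum_j\omega_j(V_{(j)}-v_0).
$$
Then $|\Phi|\le3K\|V-v_0\|_t$. We split each event into its copying step and its mutation step.

*Mutation.* The weights decrease, so $\Phi$ is a convex function of $(V_i)$. A move $a$ of particle $i$ therefore changes $\Phi$ by at least $\omega_{r'}\nabla_aV$, where $r'$ is the number of particles with value at least $V_i$ after the copying step. This number does not depend on $a$, and it is at least the corresponding number $r_i$ before copying. Summing over $a$ and $i$, the drift is at least $-\|b\|_t\sum_i\omega_{r_i}\ge-3K\|b\|_t$.

*Copying.* Let $N_y=\#\{i:V_i>y\}$. An increment of $\Phi$ is the integral over $y$ of the increment of $F(N_y)$. By (3.1), the drift of $N_y$ is
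$$
\Sigma_y=\sum_{V_i>y}(V_i-\bar V)=\sum_{V_i\le y}(\bar V-V_i).
$$
With $n_y=\min\{N_y,N-N_y\}$ we have $\Sigma_y\ge n_y|y-\bar V|$, and $\Sigma_y\ge N_y(y-\bar V)$ for $y\ge\bar V$. An event changes $N_y$ only if it involves particles on both sides of $y$, and this happens at rate at most $CLn_y$. By (4.6), the drift of $F(N_y)$ is at least
$$
F'(N_y)\Big(\Sigma_y-\frac{C_1Ln_y}{K+N_y}\Big).
$$
This is always at least $-2C_1L$. If $|y-\bar V|\ge2C_1L/K$, it is at least $\frac12F'(N_y)\Sigma_y\ge0$. If in addition $\bar V<y<\bar V+G$, it is at least $(y-\bar V)/8$ by (4.5). Integrating over $y$, copying contributes at least $G^2/16-CL^2/K$. Dynkin's formula for $\Phi$ on $[t,t+1]$ now gives the claim.

For the minimal scheme use $F(Z)=\log(1+Z)$ instead. Copying can then only increase $N_y$, by one and at rate $\Sigma_y$. So the drift of $F(N_y)$ is nonnegative, and it is at least $(y-\bar V)/4$ for $\bar V<y<\bar V+G$. ∎

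*Proof of Theorem 3.2.* Since $|V|,|b|\le CL$, Lemma 4.2 gives $\bar G\le C\sqrt{KL}$. Let $\nu$ be the expected occupation measure on $[0,T]$ of the lineage of particle $1$ at time $T$, divided by $T$. The first bound follows from (4.4). The second follows from (4.1) and (4.3) with $g=f$ and $q=(K/L)^{1/4}$. ∎

*Proof of Theorem 3.3.* Extend the particles to negative times as independent stationary chains. Then (4.3) remains valid, with $G_r=0$ for $r<0$. With $g_r=P_{t-r}f$, identity (4.1) gives
$$
f(X_t)-\pi(f)=\sum_{k\ge0}M^g_{t-k-1,t-k}.
$$
By Lemma 2.2 and (4.3),
$$
\mathbb E\|f-\pi(f)\|_t\le C[f]\big(qL+(\bar G+K)/q\big).\tag{4.7}
$$
Take $q=\theta:=(K/L)^{1/3}$, and insert (4.7) for $f=V$ and $f=b$ into Lemma 4.2, noting that $\pi(b)=0$. The inequality $K\ge L^{4/7}$ is equivalent to $L^2/K\le\theta^4L^2$, so for every scheme
$$
\bar G^2\le C\theta^4L^2+C\theta^2L\,\bar G .
$$
As $\bar G$ is finite, we conclude that
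$$
\bar G\le C\theta^2L,\tag{4.8}
$$
and (4.7) gives the theorem. ∎

At time zero the term $\bar G$ is absent from (4.7). Taking $q=\sqrt{K/L}$ then gives
$$
\mathbb E\|f-\pi(f)\|_0\le C[f]\,\theta^{3/2}L.\tag{4.9}
$$

### 4.3. The population in a short time window

For the rest of Section 4 we work under the hypotheses of Theorem 3.4. Thus $K=\log N$, and $N$ grows faster than any power of $L$. We redefine
$$
\theta=(K/\gamma)^{1/3}\to0,\qquad v=6^{1/3}.
$$
This changes $\theta$ by a bounded factor, and $\theta_*=v\theta$. We write "w.h.p." for "with probability tending to one".

Fix $R,S\ge1$. Let $g$ satisfy $[g]\le1$, $[\Gamma(V,g)]\le1$ and $\langle V,g\rangle=0$. Call a population *regular* if $G\le R\theta^2\gamma$ and all particles satisfy
$$
|f-\pi(f)|\le R\theta\gamma\qquad\text{for }f=b,\ \mathcal Lb,\ \Gamma(V,V),\ \Gamma(V,g).
$$

**Proposition 4.3.** *There are constants $C$ and $C_\varepsilon$, $\varepsilon>0$, independent of $R$ and $S$, such that the following hold w.h.p. for every sequence of deterministic regular initial populations.*

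*(a) $\max_i|M^g_{0,S\theta}|\le C\sqrt S\,\theta^2\gamma$.*

*(b) If $\mathrm{osc}_0\,b=o(\theta L)$, then $\max_i|M^V_{0,S\theta}-vS\theta^2\gamma|\le(\varepsilon S+C_\varepsilon+R)\,\theta^2\gamma$.*

We measure time in units of $\theta$ and fitness in units of $\theta^2\gamma=K/\theta$. For $0\le s\le S$, put
$$
\eta^i(s)=\frac{V(X^i_{\theta s})-\bar V_0}{\theta^2\gamma},\quad
\bar\eta(s)=\frac{\bar V_{\theta s}-\bar V_0}{\theta^2\gamma},\quad
\zeta^i(s)=\frac{M^g_{0,\theta s}(X^i)}{\theta^2\gamma},\quad
\beta^i=\frac{b(X^i_0)}{\theta\gamma}.
$$
In the next two lemmas, implicit constants may depend on $R$ and $S$.

**Lemma 4.4.** *W.h.p., uniformly over $0\le s\le t\le S$ and over all lineages:*

*(i) $\Gamma(V,V)=\gamma+o(L)$, $\Gamma(V,g)=o(L)$ and $b=(\beta^i+o(1))\theta\gamma$ along the lineage;*

*(ii) $\eta^i\le O(1)$, $\bar\eta=O(1)$ and $\bar\eta(t)-\bar\eta(s)\ge(t-s)\min_i\beta^i-o(1)$;*

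*(iii) $|\eta^i(t)-\eta^i(s)|+|\zeta^i(t)-\zeta^i(s)|\le O(\sqrt{t-s})+o(1)$.*

*Proof.* We use (4.3) finitely many times, on the event $\Xi\le K$. With $q=1$ and $G\le CL$, it shows that each of the four functions in the definition of regularity changes by $O(\theta L)$ along every lineage. This gives the claims about $\Gamma$, and shows that $b$ and $\mathcal Lb$ are $O(\theta L)$.

By (3.1), the drift of $\bar V$ is $\mu^N(b)$ plus the variance of $V$ in the population. Its martingale part has quadratic variation $O(L^3/N)=o(1)$. Hence, w.h.p., in the original time units,
$$
\bar V_{r'}-\bar V_r\ge\int_r^{r'}\mu^N_u(b)\,du-o(1)\qquad(0\le r\le r'\le S\theta).\tag{4.10}
$$
Together with (4.1) and (4.3) for $V$ with $q=\theta$, this gives
$$
G_r\le O(\theta^2L)+C\theta^{-1}\int_0^rG_u\,du .
$$
Gronwall's lemma yields $G=O(\theta^2L)$, and hence $\int_0^{S\theta}G=O(K)$. Now (4.1) and (4.3) with $q=\theta$ show that $V$ and $b$ change by $O(\theta^2L)$ along lineages. With (4.10), this proves (i) and (ii).

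For (iii), apply (4.3) with $q=\theta/\sqrt\delta$ from each point of a grid of mesh $\delta$ in rescaled time, and let $\delta\to0$ slowly. ∎

The next lemma bounds from below the growth of the subpopulation ahead of a given path. It applies even when that subpopulation consists of a single particle.

**Lemma 4.5.** *Fix $\beta\in\mathbb R$, $\varepsilon>0$ and a continuous piecewise linear $\psi:[0,S]\to\mathbb R$. Put*
$$
Z_s=\sum_{i:\,\beta^i\ge\beta}\exp\Big(-\frac{3K}{\varepsilon^2}\big((\psi(s)-\eta^i(s))^+\big)^2\Big),\qquad j=\psi-\bar\eta-\tfrac12(\dot\psi-\beta)^2 .
$$
*W.h.p., for all $s<t$ such that $Z\ge1$ on $[s,t)$,*
$$
\log(L^2+Z_t)\ge\log(L^2+Z_s)+K\int_s^t(j-4\varepsilon)\,dr-o(K).
$$

*Proof.* We stop the process when a bound of Lemma 4.4 first fails. All rates refer to rescaled time.

*Drift.* Let $f_i$ be the $i$-th summand. If $\eta^i<\psi-\varepsilon$, then $f_i\le e^{-3K}$. Such particles contribute at most $e^{-K}$ in total to the drift and to the rate of quadratic variation.

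For the other particles, $q=6\varepsilon^{-2}(\psi-\eta^i)^+$ is bounded, and a move $a$ changes $\log f_i$ by $q\theta\nabla_aV+O(\theta^2/K)$. By Lemma 4.4(i) and (3.1), mutation, the motion of $\psi$ and copying together give the drift
$$
Kf_i\Big(q\beta^i+\tfrac12q^2-q\dot\psi+\eta^i-\bar\eta+o(1)\Big)\ge K(j-2\varepsilon)f_i .
$$
So $Z$ has drift at least $K(j-2\varepsilon)Z-e^{-K}$.

*Fluctuations.* The jumps of $Z$ are bounded. Its quadratic variation grows at rate at most $\sigma Z+e^{-K}$, where $\sigma=O(L\theta)$ in general.

For the minimal scheme we may take $\sigma=O(K)$. Indeed, mutation contributes $O(L\theta^3)f_i^2$. A particle with $\eta^i\ge\psi-\varepsilon$ is overwritten at rate at most $K(\max_k\eta^k-\eta^i)=O(K)$, and it is copied at that rate plus $K(\eta^i-\bar\eta)$. In both cases $\sigma\le L$ and $\sigma=o(K^2)$.

It follows that the Itô correction and the martingale part of $\log(L^2+Z)$ are $o(1)$. So w.h.p., for all $s<t$,
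$$
\log\frac{L^2+Z_t}{L^2+Z_s}\ge K\int_s^t\Big(j-2\varepsilon-\frac{L^2}{L^2+Z}(j-2\varepsilon)^+\Big)dr-o(1).
$$
As $j$ is bounded, it remains to show that the Lebesgue measure of
$$
\mathcal B=\{s:\ j(s)\ge4\varepsilon,\ 1\le Z_s\le L^3\}
$$
tends to zero in probability.

*Occupation time.* By Lemma 4.4(ii), we can split $[0,S]$ into a fixed number of intervals on each of which $j(t)<j(s)+\varepsilon$ for $s<t$. In such an interval, all points of $\mathcal B$ precede the first time at which $j<3\varepsilon$. Until that time, $Z$ has drift at least $K\varepsilon Z-e^{-K}$.

Take $F=F_{n,L^3}$ with $n=1+C_2\sigma/K=o(K)$ and $C_2$ large. By (4.6), $F(Z)$ then has drift at least $\frac12K\varepsilon ZF'(Z)-o(1)$. By (4.5) and optional stopping, the expected measure of $\mathcal B$ in the interval is $O((n+\log L)/K)=o(1)$. ∎

### 4.4. The limiting wave

We prove Proposition 4.3 by contradiction. Suppose that (a) or (b) fails with probability bounded away from zero along a subsequence. Consider the following countable family of statements, each of which holds w.h.p.:

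- Lemma 4.4, and (4.4) with $s=0$ and $\Xi\le K$;
- Lemma 4.5 for rational $\beta$ and $\varepsilon$, and for $\psi$ with rational nodes;
- (4.2) with $s=0$, $\Xi\le\sqrt K$ and $\mathcal C=\{i:\eta^i(0)\ge y\}$, for the test functions $\theta(\lambda_1(r/\theta)V+\lambda_2(r/\theta)g)$, where $y$ is rational and $\lambda_1,\lambda_2$ are rational step functions.

By a diagonal argument we can choose, for each $L$ in the subsequence, a realization on which the proposition fails, in such a way that each statement holds for all large $L$. From here on the argument is deterministic. To avoid repeated extraction of subsequences, all limits are taken along a fixed non-principal ultrafilter.

We write $\bar\eta$ also for the limit of $\bar\eta$. By Lemma 4.4(ii), its integrals converge as well. A *limit lineage* on $[0,t]$, $t>0$, is a limit $(\beta_\eta,\eta,\zeta)$ of triples $(\beta^i,\eta^i,\zeta^i)$, where $i=i_L$ is a particle at time $t$. By (4.4) and Lemma 4.4(iii), such limits exist in the uniform norm and are continuous. Define
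$$
h_\beta(s,y)=\inf_{\varepsilon>0}\lim\frac1K\log\#\{i:\ \beta^i\ge\beta,\ \eta^i(s)\ge y-\varepsilon\}\in[0,1]\cup\{-\infty\},
$$
and let $h$ be defined in the same way, counting all particles. These functions are non-increasing and left-continuous in $y$. For $\psi\in H^1$, put
$$
J_\beta(\psi;s,t)=\int_s^t\Big(\psi-\bar\eta-\tfrac12(\dot\psi-\beta)^2\Big)dr .
$$

**Lemma 4.6.**

*(U) Every limit lineage on $[0,t]$ belongs to $H^1$ and satisfies*
$$
h(0,\eta(0))+J_{\beta_\eta}(\eta;0,t)\ge c\int_0^t\dot\zeta^2\,dr,
$$
*where $c$ does not depend on $R$ or $S$. If $h(t,y)\ge0$, there is a limit lineage with $\eta(t)\ge y$ for which the left side is at least $h(t,y)$.*

*(L) Let $\beta$ be rational and $\psi\in H^1[s,t]$. Suppose that either*

1. *$h_\beta(r,\psi(r))\ge0$ for all $r\in[s,t]$, or*
2. *$h_\beta(s,\psi(s))+J_\beta(\psi;s,r)>0$ for all $r\in[s,t]$.*

*Then $h_\beta(t,\psi(t))\ge h_\beta(s,\psi(s))+J_\beta(\psi;s,t)$.*

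*Proof.* (U) For a limit lineage, let $H\ge0$ be the infimum over $\varepsilon$ of $\lim K^{-1}\log$ of the number of particles at time $t$ whose triple lies within $\varepsilon$ of it. For our test functions, Lemma 4.4(i) gives
$$
\int Q\le K\int\big(\tfrac12\lambda_1^2+C\lambda_2^2\big)+o(K).
$$
Hence, for rational $y<\eta(0)$, inequality (4.2) yields
$$
H+\int_0^t\lambda_1(d\eta-\beta_\eta\,dr)+\int_0^t\lambda_2\,d\zeta-\int_0^t\Big(\tfrac12\lambda_1^2+C\lambda_2^2+\eta-\bar\eta\Big)dr\le h(0,y).
$$
Let $y\uparrow\eta(0)$ and take the supremum over $\lambda_1$ and $\lambda_2$. This gives $\eta,\zeta\in H^1$ and the first claim, with $H$ added to its right side.

By the Arzelà–Ascoli theorem, all triples lie within $o(1)$ of a compact set. A finite covering of this set produces a limit lineage with $\eta(t)\ge y$ and $H\ge h(t,y)$, which proves the second claim.

(L) Choose $\tilde\psi$ with rational nodes such that $\psi-3\varepsilon\le\tilde\psi\le\psi-\varepsilon$ on $[s,t]$ and the derivatives of $\psi$ and $\tilde\psi$ are $\varepsilon$-close in $L^2[s,t]$. Apply Lemma 4.5 to $\tilde\psi$. We have $\lim K^{-1}\log Z_s\ge h_\beta(s,\psi(s))$. Also, $Z_t$ exceeds the number of counted particles above $\psi(t)-4\varepsilon$ by at most $e^{-2K}$. Since $\log L=o(K)$, the claim follows as $\varepsilon\to0$, once we know that $Z\ge1$ on $[s,t]$.

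In case 1, take a fine finite grid of times in $[s,t]$, including the endpoints. At each grid time $r$ some counted particle lies above $\psi(r)-\varepsilon/2$. By Lemma 4.4(iii), its ancestors stay above $\tilde\psi$ back to the previous grid time.

In case 2, if $\varepsilon$ is small, Lemma 4.5 would make $Z$ exponentially large at the first time it falls below $1$. So there is no such time. ∎

*Proof of Proposition 4.3(a).* Take a limit lineage on $[0,S]$ and a rational $\beta<\beta_\eta$. Case 1 of (L) applies to $\psi=\eta$ and gives $J_\beta(\eta;0,S)\le1$. Letting $\beta\uparrow\beta_\eta$ and using (U), we get $c\int\dot\zeta^2\le2$. Thus $|\zeta(S)|\le\sqrt{2S/c}$ for every limit lineage. This contradicts the failure of (a) for any $C>\sqrt{2/c}$. ∎

*Proof of Proposition 4.3(b).* Now all $\beta^i$ have the same limit $\beta_0$, so $h_\beta=h$ for $\beta<\beta_0$. Letting $\beta\uparrow\beta_0$, we see that (L) holds for $h$ with $\beta=\beta_0$. We subtract $\beta_0s$ from all positions at time $s$, which reduces to $\beta_0=0$, and write $J=J_0$. Then $\bar\eta$ is non-decreasing, $\bar\eta(0)=0$, and $M^V_{0,S\theta}/(\theta^2\gamma)$ converges to $\eta(S)-\eta(0)$.

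Since $|V|\le CL$, at least $cN/L$ particles have $V\ge\bar V-1$. Therefore
$$
h(s,\bar\eta(s))=1.
$$
Combining (U) with case 1 of (L) on $[0,s]$, every limit lineage on $[0,t]$ satisfies
$$
h(s,\eta(s))+J(\eta;s,t)\ge a\qquad\text{for all }s\le t\tag{4.11}
$$
with $a=0$. Moreover, if $h(t,y)\ge a\ge0$, then some limit lineage with $\eta(t)\ge y$ satisfies (4.11) with this $a$. We also use the identity, obtained by integration by parts,
$$
J(\psi;s,t)=(t-s)\psi(s)+\frac{(t-s)^3}6-\int_s^t\bar\eta\,dr-\frac12\int_s^t\big(\dot\psi(r)-(t-r)\big)^2dr.\tag{4.12}
$$

*Step 1: no lineage is faster than $v$.* Let $\eta$ satisfy (4.11). Define $\psi$ by $\psi(s)=\eta(s)$ and $\dot\psi(r)=\min\{\dot\eta(r),t-r\}$. Then $\psi\le\eta$, so case 1 of (L) applies. Since $h\le1$, (4.11) and (4.12) give
$$
\frac12\int_s^t\Big(\big(\dot\eta(r)-(t-r)\big)^+\Big)^2dr\le1-a.\tag{4.13}
$$
We claim that every limit lineage satisfies
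$$
\eta(t)-\eta(s)\le v(t-s)+2.\tag{4.14}
$$
For $t-s\le v$ this follows from (4.13) and the Cauchy–Schwarz inequality, as $\sqrt{2v}<2$.

For longer intervals, use (4.13) with $s=t-v$ and the tangent inequality
$$
\tfrac12((u-\rho)^+)^2\ge\tfrac12(v-\rho)^2+(v-\rho)(u-v),\qquad0\le\rho\le v .
$$
Because $v^3/6=1$, this gives $\int_{t-v}^t(v-t+r)(\dot\eta(r)-v)\,dr\le0$. Integrating by parts, the function $\eta(r)-vr$ is at each time $t\ge v$ at most its own average over $[t-v,t]$. Its maximum on any interval $[s,t]$ is therefore attained in $[s,s+v]$. This proves (4.14).

*Step 2: the front.* Let $Y(s)=\lim\max_i\eta^i(s)$, so that $h(s,y)\ge0$ exactly when $y\le Y(s)$. Put $\Delta=Y-\bar\eta\ge0$. First,
$$
h(s,y)>0\qquad\text{for }s>0,\ y<Y(s).\tag{4.15}
$$
This is clear if $y\le\bar\eta(s)$. Otherwise, a limit lineage ending at $Y(s)$ stays above $y$ on some interval $[s-\delta,s]$. Case 1 of (L) with $\psi\equiv y$ then gives $h(s,y)\ge\delta(y-\bar\eta(s))>0$.

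Next, for $0<s<t$ and $p\ge0$,
$$
\Delta\ge p^2/2\text{ on }[s,t]\quad\Longrightarrow\quad Y(t)\ge Y(s)+p(t-s).\tag{4.16}
$$
To see this, take $y<Y(s)$ and $0\le p'<p$, or $p'=0$ if $p=0$. Put $\psi(r)=y+p'(r-s)$. Let $r_0$ be the supremum of $s$ and of those $r\in[s,t]$ with $\bar\eta(r)>\psi(r)-p'^2/2$.

If $r_0>s$, monotonicity of $\bar\eta$ gives $\bar\eta(r_0)\ge\psi(r_0)-p'^2/2$. So $\psi(r_0)<Y(r_0)$ if $p>0$, and $\psi(r_0)\le\bar\eta(r_0)$ if $p=0$. In every case, including $r_0=s$, we have $h(r_0,\psi(r_0))>0$. After $r_0$ the integrand of $J$ is nonnegative, so case 2 of (L) gives $Y(t)\ge\psi(t)$. This proves (4.16).

Finally, let $t>1$. If $\bar\eta(t)<y<Y(t-1)$, case 2 of (L) with $\psi\equiv y$ gives $y-\bar\eta(t)\le1$. With (4.14), we obtain
$$
\bar\eta(t)\ge Y(t-1)-1,\qquad\Delta(t)\le v+3<5.\tag{4.17}
$$

*Step 3: a large subpopulation lies well behind the front.* We claim that, for $t\ge2$ and $0<a\le1$,
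$$
h(t,y)\ge a\quad\Longrightarrow\quad Y(t)\ge y+a^2/100.\tag{4.18}
$$
Take $\eta$ as in (4.11) with $\eta(t)\ge y$. Put $s=t-a/10$ and $\psi(r)=\eta(r)+\frac a{10}(r-s)$. For $r\in[s,t]$, (4.17) gives $J(\eta;r,t)\le5(t-r)\le a/2$, so
$$
h(s,\eta(s))+J(\eta;s,r)\ge a/2 .
$$
By (4.14), $J(\psi;s,r)\ge J(\eta;s,r)-3a/10$. So case 2 of (L) applies, and $Y(t)\ge\psi(t)\ge y+a^2/100$.

*Step 4: improving the lead.* Let $0\le p<v$ and $s=t-p\ge2$. Suppose that $\Delta\ge p^2/2$ on $[s,t]$. We claim that
$$
h\big(t,\bar\eta(t)+p^2/2\big)\ge1-p^3/6.\tag{4.19}
$$
This is clear for $p=0$. For $p>0$, take $\eta$ as in (4.11) with $a=1$ and $\eta(t)\ge\bar\eta(t)$. By (4.13), $\dot\eta(r)\le t-r$ almost everywhere, so $\eta(s)\ge\bar\eta(t)-p^2/2$.

The line $\psi(r)=\eta(s)+p(r-s)$ stays below $Y$ by (4.16), and $\psi(t)\ge\bar\eta(t)+p^2/2$. By (4.12), $J(\psi;s,t)\ge J(\eta;s,t)-p^3/6$. Case 1 of (L) now gives (4.19).

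Together, (4.18) and (4.19) give
$$
\Delta(t)\ge p^2/2+(1-p^3/6)^2/100 .
$$
We iterate this from $p=0$, each iteration taking time less than $2$. For every $p<v$ we obtain a time $s_p\ge2$, depending only on $p$, such that $\Delta\ge p^2/2$ on $[s_p,S]$. By (4.16), $Y(t)\ge p(t-s_p)$ for all $t\le S$.

*Step 5: every lineage keeps up.* Let $\eta$ be a limit lineage on $[0,S]$. Integration by parts and (4.11) give
$$
-1\le J(\eta;S-1,S)\le\eta(S)+\tfrac16-\bar\eta(S-1).
$$
With (4.17), Step 4 and $\bar\eta\ge0$, this gives $\eta(S)\ge pS-C_p$, where $C_p$ depends only on $p$. Since $\eta(0)\le R$, we conclude from (4.14) that
$$
pS-C_p-R\le\eta(S)-\eta(0)\le vS+2 .
$$
For $p=\max\{v-\varepsilon,0\}$ and $C_\varepsilon=C_p+3$, this contradicts the failure of (b). ∎

### 4.5. Homogeneity and long times

We return to the initial condition of Theorem 3.4 and add up the windows.

**Lemma 4.7.** *Let $I=[t-\tau,t]\subset[0,\infty)$ have bounded length, and let $(g_r)_{r\in I}$ be $C^1$ in $r$, with $[g_r]$, $[\partial_rg_r]$ and $[\Gamma(V,g_r)]$ bounded. Both may depend on $L$. Suppose that either $\langle V,g_r\rangle=0$ for all $r$, or $\int_I\mathbb E\,\mathrm{osc}_rb\,dr=o(\theta L)$. Then*
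$$
\mathbb E\max_i\Big|M^g_{t-\tau,t}-\theta_*\int_I\langle V,g_r\rangle\,dr\Big|=o(\theta L).
$$

*Proof.* Write $g_r=g_r^\perp+\gamma^{-1}\langle V,g_r\rangle V$. We define regularity at time $r$ using a fixed small multiple of $g_r^\perp$. Under the second hypothesis we also require $\mathrm{osc}_rb\le\delta_L\theta L$, where $\delta_L\to0$ slowly. By Theorem 3.3, (4.8) and Markov's inequality, the expected time in $I$ at which the population is not regular is at most $C/R+o(1)$.

Cut $I$ by a grid of mesh $\ell=S\theta$, and let $t_k$ be the starting points of the complete windows. Call window $k$ *bad* if the population at time $t_k$ is not regular, or if the relevant conclusions of Proposition 4.3 fail in it. That proposition holds along every sequence of regular populations, and hence uniformly. Averaging over the offset of the grid, we can therefore choose the offset so that
$$
\ell\sum_k\mathbb P(k\text{ is bad})\le C/R+o(1).
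$$

By (4.3) with $q=\theta$ and by (4.8), the two incomplete windows contribute $O(\sqrt\ell\,\theta L)$. For the same reasons, replacing $g_r$ by $g_{t_k}$ in each window costs $O(\ell\theta L)$ in total.

Let $\mathcal E_k$ be the remaining error in window $k$, maximized over lineages. In a window that is not bad,
$$
\mathcal E_k\le C(\sqrt S+\varepsilon S+C_\varepsilon+R)\theta^2L .
$$
In every window, (4.3) gives
$$
\mathbb E\mathcal E_k^2\le CS^2\theta^4L^2+CS\theta^{-1}\,\mathbb E\int_{t_k}^{t_k+\ell}G_r^2\,dr .
$$
By (4.8), $\sum_k\mathbb E\mathcal E_k^2\le C\ell\theta^2L^2$. Applying the Cauchy–Schwarz inequality to the bad windows, we obtain
$$
\limsup_{L\to\infty}\frac1{\theta L}\sum_k\mathbb E\mathcal E_k\le C\Big(\frac{\sqrt S+\varepsilon S+C_\varepsilon+R}S+\frac1{\sqrt R}\Big).
$$
Let $S\to\infty$, and then $\varepsilon\to0$ and $R\to\infty$. ∎

The last lemma uses a device familiar in control theory as zero dynamics. Two lineages with the same fitness history, both driven only in the direction of $V$, must agree in the other observables too.

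**Lemma 4.8.** *We have $\mathbb E\,\mathrm{osc}_tb=o(\theta L)$, uniformly for bounded $t$. If $\mathcal L$ is reversible, this holds uniformly for all $t\ge0$.*

*Proof.* We first treat $V$. Let $0<\delta<1$ and $t\ge\delta$. Identity (4.1) for $g_r=\delta^{-1}(r-t+\delta)V$ gives
$$
V(X_t)=\frac1\delta\int_{t-\delta}^tV(X_r)\,dr+\int_{t-\delta}^t\frac{r-t+\delta}\delta\,b(X_r)\,dr+M^g_{t-\delta,t}.
$$
By (4.3), (4.4), (4.8) and Theorem 3.3,
$$
\mathbb E\,\mathrm{osc}_tV\le C(\theta^2L/\delta+\sqrt\delta\,\theta L).
$$
For $t<\delta$, identity (4.1) for $V$ on $[0,t]$ and (4.9) give the bound $C(\theta^{3/2}L+\sqrt\delta\,\theta L)$. Hence $\sup_t\mathbb E\,\mathrm{osc}_tV=o(\theta L)$.

It now suffices to treat the extensive function $g_0=b-\gamma^{-1}\langle V,b\rangle V$. Let $g_s$ solve the linear equation
$$
\partial_sg_s=\mathcal Lg_s-\kappa(s)V,\qquad\kappa(s)=\gamma^{-1}\langle V,\mathcal Lg_s\rangle .
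$$
Then $\langle V,g_s\rangle=0$ for all $s$, and
$$
g_s=P_sg_0-\int_0^s\kappa(r)P_{s-r}V\,dr.\tag{4.20}
$$
Applying $\mathcal L$ to (4.20) and using Lemma 2.2 gives $|\kappa(s)|\le C+C\int_0^s|\kappa|$. So on bounded intervals $\kappa$ is bounded, and so are $[g_s]$, $[\partial_sg_s]$ and $[\Gamma(V,g_s)]$.

If $\mathcal L$ is reversible, then $\langle f,f'\rangle=-2\pi(f\mathcal Lf')$, and $\mathcal L$ is symmetric for this form. The spectral gap gives
$$
\partial_s\langle g_s,g_s\rangle=2\langle g_s,\mathcal Lg_s\rangle\le-c\langle g_s,g_s\rangle .
$$
Hence $|\kappa(s)|=\gamma^{-1}|\langle b,g_s\rangle|\le Ce^{-cs}$, and (4.20) gives $[g_s]\le Ce^{-cs}$.

Fix $\tau_0$ and put $\tau=\min\{t,\tau_0\}$. Identity (4.1) for $\tilde g_r=g_{t-r}$ reads
$$
g_0(X_t)=g_\tau(X_{t-\tau})+\int_{t-\tau}^t\kappa(t-r)V(X_r)\,dr+M^{\tilde g}_{t-\tau,t}.
$$
We bound the expected oscillation of each term over the population. For the integral it is $o(\theta L)$ by the first part of the proof. For the last term it is $o(\theta L)$ by Lemma 4.7 under its first hypothesis. For the first term it is $o(\theta L)$ by (4.9) if $t\le\tau_0$. If $t>\tau_0$ and $\mathcal L$ is reversible, it is at most $Ce^{-c\tau_0}\theta L$ by Theorem 3.3. Since $\tau_0$ is arbitrary, the lemma follows. ∎

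*Proof of Theorem 3.4.* Let $\tau=\min\{t,\tau_0\}$ and $g_r=P_{t-r}f$. By (4.1),
$$
f(X_t)=P_\tau f(X_{t-\tau})+M^g_{t-\tau,t}.
$$
Lemmas 2.2 and 4.8 allow us to apply Lemma 4.7 under its second hypothesis, for any sequence $t=t_L<T$. It replaces the last term by $\theta_*\int_0^\tau\langle V,P_sf\rangle\,ds$, with error $o(\theta L)$.

If $t\le\tau_0$, the first term is $\pi(f)+o(\theta L)$ by (4.9). If $t>\tau_0$, it differs from $\pi(f)$ by at most $Ce^{-c\tau_0}\theta L$ in expectation, by Lemma 2.2 and Theorem 3.3. The same bound holds for $\theta_*\int_{\tau_0}^t|\langle V,P_sf\rangle|\,ds$. Let $\tau_0\to\infty$. ∎

## 5. Application to Dynamic Large Deviations

### 5.1. Estimation of the SCGF

For an additive observable with local increments, the tilted generator has the form $\mathcal L+V$, with local $\mathcal L$ and extensive $V$ [1, Section 5.1]. The SCGF is then $\Lambda$. For time integrals of extensive functions and for the dynamical activity, $\mathcal L$ is a constant multiple of the original generator. In these cases our hypotheses concern the unbiased dynamics only.

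**Corollary 5.1.** *Suppose that the rates and the terms $V_z$ of the potential are translation invariant and independent of $L$. Let $L,T\to\infty$ with $\log N=o(L)$. Then every limit point of $\mathbb E\Lambda^{0,T,N}/L$ equals $\nu(V_0)$, for some translation invariant stationary measure $\nu$ of the mutation dynamics on $\mathbb Z^d$.*

*Proof.* Average the measure of Theorem 3.2 over translations, and take a weak limit point $\nu$. Applying the theorem to the sum of the translates of a local function $f_0$ gives $\nu(\mathcal Lf_0)=0$. Local functions form a core for the infinite system, so $\nu$ is stationary [15, Chapter I]. ∎

This includes exclusion processes, contact processes and kinetically constrained models.

**Corollary 5.2.** *Under the hypotheses of Theorem 3.4, let $\mathcal L$ be reversible. Then $\mathrm{Var}_\pi(V)$ is of order $L$, and for any $T=T_L\to\infty$ and $0\le t<T$,*
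$$
\mathbb E\Big|\Lambda^{t,T,N}-\pi(V)-2\,\mathrm{Var}_\pi(V)\Big(\frac{6\log N}\gamma\Big)^{1/3}\Big|=o\big(L^{2/3}(\log N)^{1/3}\big).
$$
*Moreover, there are $\alpha,c>0$ such that, for large $L$, all $N\le e^{\alpha L}$ and all $t<T$,*
$$
\mathbb E\Lambda^{t,T,N}\le\Lambda-cL .
$$

*Proof.* The spectral gap gives $\mathrm{Var}_\pi(V),\mathrm{Var}_\pi(b)\le CL$. Since $\gamma=-2\,\mathrm{Cov}_\pi(V,b)\ge cL$, also $\mathrm{Var}_\pi(V)\ge cL$. By reversibility,
$$
\int_0^u\langle V,P_sV\rangle\,ds=2\,\mathrm{Var}_\pi(V)+O(Le^{-cu}).
$$
The first claim follows by averaging Theorem 3.4 over time.

Unbiasedness of $\exp(T\Lambda^{0,T,N})$ [1, Proposition 3.3] and Jensen's inequality give $\limsup_{T\to\infty}\mathbb E\Lambda^{0,T,N}\le\Lambda$. If $(\Lambda-\pi(V))/L$ tended to zero along a subsequence, this would contradict the first claim for a choice of $N$ with $\log N/L\to0$ slowly enough. So $\Lambda\ge\pi(V)+2cL$ for some $c>0$. Theorem 3.3 gives the second claim for small $\alpha$. ∎

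The exponential order cannot be improved, as a standard computation shows.

**Proposition 5.3.** *Suppose that each single spin can change to each other value at rate at least $c$. Then, for every initial population,*
$$
|\mathbb E\Lambda^{0,T,N}-\Lambda|\le CL/T+e^{CL}/N .
$$

*Proof.* If $x$ and $y$ differ at $k$ sites, these can be changed in $k!$ orders. Each order is followed within unit time with probability at least $c^ke^{-CL}/k!$. So $P_1(x,y)\ge e^{-CL}$, and the positive eigenfunction $r$ of $\mathcal L+V$ satisfies $\max r/\min r\le e^{CL}$.

By (3.1), $\mu^N_t(r)$ has drift $(\Lambda-\bar V_t)\mu^N_t(r)$. Its relative jumps are at most $e^{CL}/N$ and occur at rate at most $CLN$. We may assume these jumps are at most $1/2$, since otherwise the claim is trivial. Then $\log\mu^N_t(r)$ has drift $\Lambda-\bar V_t+O(e^{CL}/N)$, and its range has length at most $CL$. ∎

*Example.* For the transverse-field Ising model in dimension $d$, let $\mathcal L$ flip each spin at rate one, and let $V=J\sum_{z\sim z'}x_zx_{z'}$ with $J\ne0$. Then $\pi(V)=0$, $\mathrm{Var}_\pi(V)=dJ^2L$ and $\gamma=8dJ^2L$. In the regime of Corollary 5.2 the estimator is asymptotic to
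$$
(6d^2J^4L^2\log N)^{1/3}.
$$
This holds in both phases and at the quantum critical point.

*Example.* Without reversibility, selection can make the estimate worse. Let each site independently run through the cycle $1\to2\to3\to1$ with rates $1,30,1$, and let the single-site potential be $(-2,-30,3)$. Then $\pi(V)=0$, and $-\mathcal L\phi=V$ is solved by the single-site function $(0,2,3)$. Hence
$$
\int_0^\infty\langle V,P_sV\rangle\,ds=\langle V,\phi\rangle=-\tfrac{240}{61}L .
$$
By Theorem 3.4, for large fixed $T$ and large $L$ we have $\mathbb E\Lambda^{0,T,N}<\pi(V)\le\Lambda$.

### 5.2. The cloning factor

In practice the cloning algorithm is often run with the estimator based on the cloning factor [1, Section 5.3]. The logarithm of this factor has jumps of size $O(1/N)$ at rate $O(LN)$, and its drift is $\bar V_t-c_*+O(L/N)$. The two estimators therefore differ in $L^1$ by
$$
O\Big(\frac LN+\sqrt{\frac L{N(T-t)}}\Big).
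$$
For $N\ge L$ and $T-t\ge1$ this is bounded, so the results above hold for both.

## 6. Discussion

For rapidly mixing local systems, a subexponential population does not change the estimated SCGF per site from the value obtained with no selection. Beyond that order, selection acts as a weak tilt of strength $(6\log N/\gamma)^{1/3}$. This gives a mechanism for the failure of $1/N$ extrapolation in large systems. It also bears on the question raised in [1] of whether a better McKean representation improves accuracy: in the range of Theorem 3.4 common to all schemes, they agree to leading order.

The choice of mutation dynamics does matter. A local guiding function, or a feedback control as in [18], changes $\mathcal L$, $V$ and $\pi(V)$. Our results apply to the new pair whenever it satisfies our hypotheses.

Three questions remain open. First, for general schemes with $\log N<L^{4/7}$ we prove only the bound $O(L^{6/7})$ of Theorem 3.3. Second, without reversibility we prove the sharp law only on bounded time intervals, because the function $\kappa$ in Lemma 4.8 need not decay. Third, for $N=e^{\alpha L}$ our results describe the estimator as $\alpha\to0$ and for large $\alpha$, but not in between.

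## References

[1] L. Angeli, S. Grosskinsky and A. M. Johansen. Limit theorems for cloning algorithms. *Stochastic Process. Appl.* 138 (2021).

[2] T. Bengtsson, P. Bickel and B. Li. Curse-of-dimensionality revisited: collapse of the particle filter in very large scale systems. *IMS Collections* 2 (2008).

[3] J. Berestycki, É. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts. Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. *Stochastic Process. Appl.* 125 (2015).

[4] M. Boninsegni and S. Moroni. Population size bias in diffusion Monte Carlo. arXiv:1209.1663.

[5] J. Brand, M. Yang and E. Pahl. Stochastic differential equation approach to understanding the population control bias in full configuration interaction quantum Monte Carlo. arXiv:2103.07800.

[6] É. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. *Phys. Rev. E* 56 (1997).

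[7] N. Champagnat, S. Méléard, S. Mirrahimi and V. C. Tran. From stochastic individual-based models to free-boundary Hamilton–Jacobi equations. arXiv:2604.06516.

[8] P. Del Moral. *Feynman–Kac Formulae*. Springer, 2004.

[9] P. Del Moral and L. Miclo. Particle approximations of Lyapunov exponents connected to Schrödinger operators and Feynman–Kac semigroups. *ESAIM Probab. Stat.* 7 (2003). See also [8].

[10] C. Giardinà, J. Kurchan and L. Peliti. Direct evaluation of large-deviation functions. *Phys. Rev. Lett.* 96 (2006).

[11] E. Guevara Hidalgo. Breakdown of the finite-time and -population scalings of the large deviation function in the large-size limit of a contact process. arXiv:1709.09322.

[12] O. Hallatschek. The noisy edge of traveling waves. *Proc. Natl. Acad. Sci. USA* 108 (2011).

[13] M. Jarret, S. P. Jordan and B. Lackey. Adiabatic optimization versus diffusion Monte Carlo methods. *Phys. Rev. A* 94 (2016).

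[14] V. Lecomte and J. Tailleur. A numerical approach to large deviations in continuous time. *J. Stat. Mech.* (2007), P03004.

[15] T. M. Liggett. *Interacting Particle Systems*. Springer, 1985.

[16] R. A. Neher and O. Hallatschek. Genealogies of rapidly adapting populations. *Proc. Natl. Acad. Sci. USA* 110 (2013).

[17] N. Nemec. Diffusion Monte Carlo: exponential scaling of computational cost for large systems. arXiv:0906.0501.

[18] T. Nemoto, F. Bouchet, R. L. Jack and V. Lecomte. Population-dynamics method with a multicanonical feedback control. *Phys. Rev. E* 93 (2016).

[19] M. I. Roberts and J. Schweinsberg. A Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate. *Electron. J. Probab.* 26 (2021).

[20] M. Rousset. On the control of an interacting particle estimation of Schrödinger ground states. *SIAM J. Math. Anal.* 38 (2006).

[21] J. Schweinsberg. Rigorous results for a population model with selection I: evolution of the fitness distribution. arXiv:1507.00393.

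[22] L. S. Tsimring, H. Levine and D. A. Kessler. RNA virus evolution via a fitness-space model. *Phys. Rev. Lett.* 76 (1996).

[23] F. Yu, A. Etheridge and C. Cuthbertson. Asymptotic behavior of the rate of adaptation. arXiv:0708.3453.
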